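\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\del}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Id}{\mathrm{Id}}

\title{Global uniqueness in the Calder\'on problem for harmonic maps from a Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider harmonic maps from a compact Riemann surface with disconnected boundary into a closed Riemannian manifold. We prove that the Cauchy data of the maps with boundary values in an arbitrarily small known ball determine both the surface and the whole target. No analyticity, curvature or topological assumption is made on the target. The result extends to equations of prescribed mean curvature type, whose defining 3-form is also determined. For negatively curved targets we show that every source surface other than the disc suffices, and that the disc does not.
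\end{abstract}

\section{Introduction}

Let $M$ be a compact Riemann surface with non-empty boundary and let $(N,h)$ be a complete Riemannian manifold without boundary, of dimension $n\geq2$. Both are assumed smooth and connected. Given a closed 3-form $H$ on $N$, define a tensor $Z$ by $h(Z(a,b),c)=H(a,b,c)$. We study maps $u:M\to N$ which in holomorphic coordinates $z=x+\ii y$ satisfy
\begin{equation}\label{eq}
\nabla_xu_x+\nabla_yu_y=2Z(u_x,u_y),
\end{equation}
where $\nabla$ is the Levi-Civita connection of $h$. For $H=0$ the solutions are the \emph{harmonic maps}. If $n=3$ and $H$ is a function $\kappa$ times the volume form, then \eqref{eq} is the parametric equation for surfaces of \emph{prescribed mean curvature} $\kappa$.

Measurements are made in a non-empty connected open set $U\subset N$, in which $h$ and $H$ are known. Fix a positively oriented tangent vector field $\tau$ on $\del M$, and let $\nu$ be the outward field obtained by rotating $\tau$ through a right angle. We put
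\[
\cS:=\{u\in C^\infty(M,N);\ u\text{ solves \eqref{eq}},\ u(\del M)\subset U\}
\]
and define the \emph{Cauchy data set} by
\begin{equation}\label{data}
\cC:=\{(u,\del_\nu u)|_{\del M};\ u\in\cS\}\subset C^\infty(\del M,TU).
\end{equation}
This is a set without labels. It does not record the energy or the homotopy class of a solution, and we do not assume that the Dirichlet problem is well posed.

Suppose now that we have two surfaces $M_1,M_2$ with the same oriented boundary $\Gamma$, and two targets $(N_j,h_j,H_j)$ which both contain $U$ as an open subset, with $h_1=h_2$ and $H_1=H_2$ on $U$. Denote the corresponding sets by $\cS_j$ and $\cC_j$. We call the two systems \emph{equivalent} if there are a biholomorphism $\Phi:M_1\to M_2$, smooth up to the boundary, and an isometry $\Psi:N_1\to N_2$ with
\[
\Phi|_\Gamma=\Id,\qquad\Psi|_U=\Id,\qquad\Psi^*H_2=H_1.
\]
Equivalent systems clearly have the same Cauchy data. Our main result is the converse.

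\begin{thm}\label{main1}
Suppose that $\Gamma$ is disconnected and that $N_1\setminus U$ has finite volume. If $\cC_1=\cC_2$, then the two systems are equivalent.
\end{thm}

Two special cases are worth stating separately.

\begin{cor}\label{cor}
Let $M$ be a fixed annulus and let $H=0$.
\begin{enumerate}
\item A closed Riemannian manifold is determined up to isometry by an arbitrarily small ball $U$ and the set $\cC$.
\item An arbitrary metric on $\R^n$ which is Euclidean on $U=\{|x|>1\}$ is determined by $\cC$ up to a diffeomorphism fixing $U$ pointwise.
\end{enumerate}
\end{cor}

The question of the extent to which boundary data of harmonic maps determine the source and the target was posed by Mu\~noz-Thon \cite[Question 1]{MT}. He considered non-positively curved convex domains as targets and linearized to all orders at a constant map $q$. In this way he recovered the source in several cases, including the conformal class of a surface, and the Taylor series of $h$ at $q$ once $h(q)$ is given. This determines $h$ away from the region where the boundary values lie only if $h$ is analytic. We take the local information as given and recover the rest of a smooth target, including its topology. To our knowledge this was not known even for $H=0$ and a known source.

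If $M$ is replaced by an interval, then \eqref{data} becomes a version of the lens data of $N$, which do not determine a general manifold \cite{CK}. The related problem for areas of minimal surfaces has been solved for three-manifolds admitting suitable minimal foliations \cite{ABN,CLLT}. Theorem \ref{main1} allows trapped geodesics, conjugate points and closed minimal surfaces.

Our analytic tool is Bukhgeim's method \cite{Bu}, as developed for connections on Riemann surfaces by Guillarmou and Tzou \cite{GT} and by Albin, Guillarmou, Tzou and Uhlmann \cite{AGTU}. We apply it to the linearization of \eqref{eq} at large solutions. Linearizing boundary data is a classical idea \cite{Is}, but there is a difficulty here. Two solutions with close Cauchy data might be far apart, so the equality $\cC_1=\cC_2$ cannot simply be differentiated. (In the work \cite{JNS} on semilinear equations, a bound for the matching solutions is part of the hypothesis.) We first differentiate at a dense set of solutions, found by a category argument. The gauge transformation from \cite{AGTU} turns out to preserve the energy density, and this gives the missing bound at every solution (Section \ref{s:lin}).

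We then specialize to solutions which collapse onto geodesics, and read off the curvature along every geodesic that returns to $U$. Poincar\'e recurrence and an argument of Cartan--Ambrose type finish the proof (Section \ref{s:geo}). The passage from curvature along geodesics issuing from an open set to the universal cover was used for Dix's problem by de Hoop, Holman, Iversen, Lassas and Ursin \cite{HHILU}. We prove the version that we need.

To see that some assumption on $M$ is necessary, let $M$ be a disc, $N$ a closed negatively curved manifold, $H=0$ and $U$ a small ball. Any $u\in\cS$ lifts to the universal cover, and the lift maps $\del M$ into one ball above $U$. The squared distance from the centre of that ball is convex, so $u(M)\subset U$ by the maximum principle. Hence a small change of $h$ outside $\overline U$, which may alter the volume, does not affect $\cC$. The same argument in hyperbolic space applies to every $M$, so the volume assumption cannot be dropped either. For negatively curved targets the disc is the only exception:

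\begin{thm}\label{main2}
Suppose that $N_1$ is closed with negative sectional curvature and that $M_1$ is not a disc. If $\cC_1=\cC_2$, then the two systems are equivalent.
\end{thm}

This is proved in Section \ref{s:neg}. We do not know whether the curvature assumption can be removed when $\Gamma$ is connected, and we do not treat sources of higher dimension.

\section{A primer on the equation and its linearization}

We will often use unique continuation \cite{Ar}. A vector-valued function with $|\Delta w|\leq C(|w|+|\dd w|)$ on a connected domain vanishes identically if it vanishes on an open set, or if its Cauchy data vanish on a boundary arc. Applied in charts to a difference, this shows that two solutions of \eqref{eq} on a connected surface coincide if their Cauchy data agree on an arc, cf.\ \cite{Sa}.

Equip $M$ with a conformal metric $g=\rho|\dd z|^2$ for which $|\tau|=1$, and fix $0<\alpha<1$.

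\subsection{The inverse problem for connection Laplacians}

Let $D$ be a Hermitian connection on a Hermitian bundle $E\to M$, let $V$ be an endomorphism of $E$, and put $L=D^*D+V$. All coefficients are assumed smooth. We write $\cC_L\subset H^{1/2}\times H^{-1/2}$ for the space of pairs $(\xi,D_\nu\xi)|_{\del M}$ with $\xi\in H^1(M,E)$ and $L\xi=0$. The following is the smooth case of the first theorem of \cite{AGTU}. It is proved there by reducing to a $\bar\del$-system and using solutions with holomorphic Morse phases.

\begin{thm}[\cite{AGTU}]\label{agtu}
Let $L_j=(D^j)^*D^j+V_j$, $j=1,2$, act on the same Hermitian bundle $E$. If $\cC_{L_1}=\cC_{L_2}$, then there is a unitary $F\in C^1(M,\mathrm{End}\,E)$ with $F|_{\del M}=\Id$, $FD^1=D^2F$ and $FV_1=V_2F$.
\end{thm}

Suppose that $V$ is self-adjoint, and let $\mathcal N$ be the finite-dimensional Dirichlet kernel of $L$. By the Fredholm alternative, the problem $L\xi=\psi$, $\xi|_{\del M}=f$ is solvable if and only if
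\begin{equation}\label{fred}
\int_M\langle\psi,\eta\rangle=\int_{\del M}\langle f,D_\nu\eta\rangle\quad\text{for all }\eta\in\mathcal N.
\end{equation}
By unique continuation, $\eta\mapsto D_\nu\eta|_{\del M}$ is an isomorphism from $\mathcal N$ onto a space $W$ of smooth sections over $\del M$. So for each $\psi$ exactly one $f\in W$ satisfies \eqref{fred}. It follows that $L$ has a bounded right inverse
\begin{equation}\label{rinv}
G:C^\alpha\to C^{2,\alpha},\qquad(G\psi)|_{\del M}\in W.
\end{equation}
We also have the estimate
\begin{equation}\label{schauder}
\|\xi\|_{C^{2,\alpha}(M)}\leq C\big(\|L\xi\|_{C^\alpha(M)}+\|\xi\|_{C^{2,\alpha}(\del M)}+\|D_\nu\xi\|_{C^0(\del M)}\big).
\end{equation}
Indeed, if it failed, Schauder's estimate and compactness would produce a non-zero solution with zero Cauchy data.

\begin{lem}\label{incl}
Let $V_1,V_2$ be self-adjoint. If the Cauchy data of every smooth solution of $L_1\xi=0$ belong to $\cC_{L_2}$, then $\cC_{L_1}=\cC_{L_2}$.
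\end{lem}

\begin{proof}
By \eqref{fred},
\[
\cC_{L_j}=\{(f,\Lambda_jf+w);\ f\in H^{1/2}\cap W_j^\perp,\ w\in W_j\},
\]
where $\Lambda_j$ is bounded with values in $H^{-1/2}\cap W_j^\perp$. Taking $f=0$ in the hypothesis gives $W_1\subset W_2$. The smooth elements of $H^{1/2}\cap W_1^\perp$ are dense in this space and lie in $W_2^\perp$, so $W_2\subset W_1$. Then $\Lambda_1=\Lambda_2$ on smooth elements, and hence everywhere.
\end{proof}

\subsection{The Jacobi operator}

Let $u$ solve \eqref{eq}. The formulas
\begin{equation}\label{conn}
D_x=\nabla_x+Z(u_y,\cdot),\qquad D_y=\nabla_y-Z(u_x,\cdot)
\end{equation}
define a metric connection on $u^*TN$, independent of the holomorphic coordinate. We have $D_xu_y=D_yu_x$, and \eqref{eq} reads $D_xu_x+D_yu_y=0$. Thus
\begin{equation}\label{holo}
D_{\bar z}u_z=0.
\end{equation}
Differentiating \eqref{eq} in the direction of a section $\xi$ of $u^*TN$ gives the \emph{Jacobi operator} $J_u$,
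\begin{multline}\label{jac}
-\rho J_u\xi=\nabla_x^2\xi+\nabla_y^2\xi+2Z(u_y,\nabla_x\xi)-2Z(u_x,\nabla_y\xi)\\
+R(\xi,u_x)u_x+R(\xi,u_y)u_y-2(\nabla_\xi Z)(u_x,u_y),
\end{multline}
where $R$ is the curvature tensor of $h$. Comparison with \eqref{conn} shows that $J_u=D^*D+V$ for an endomorphism $V$. Locally $H=\dd B$, and \eqref{eq} is the Euler--Lagrange equation of $\frac12\int|\dd u|^2+2\int u^*B$. Therefore $J_u$ is formally self-adjoint and $V$ is symmetric.

For a small section $w$ of $u^*TN$, take the right side minus the left side of \eqref{eq} for the map $\exp_uw$. Divide by $\rho$ and parallel transport back along $s\mapsto\exp_u(sw)$. This defines a smooth map $\mathcal P_u$ from a neighbourhood of $0$ in $C^{2,\alpha}$ to $C^\alpha$. Its zeros correspond to solutions, and
\begin{equation}\label{taylor}
\|\mathcal P_u(w)-J_uw\|_{C^\alpha}\leq C\|w\|_{C^{2,\alpha}}^2.
\end{equation}

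\subsection{Families of solutions}

\begin{lem}\label{cpt}
Let $u_k$ be smooth solutions of \eqref{eq} such that $|\dd u_k|$ is uniformly bounded and $u_k|_{\del M}$ converges in $C^\infty$. Then a subsequence converges in $C^\infty(M,N)$ to a solution.
\end{lem}

\begin{proof}
Since $N$ is complete, the images lie in a compact set, and a subsequence converges uniformly. We may then work in charts, in which $\Delta u_k$ is bounded. The interior and boundary $W^{2,p}$ estimates give $C^{1,\alpha}$ bounds. Schauder's estimates then give bounds of all orders.
\end{proof}

\begin{lem}\label{integ}
Let $u\in\cS$ and let $\xi$ be a smooth solution of $J_u\xi=0$. Then for small $t$ there are $u^t=\exp_uw_t\in\cS$ such that $w_t=t\xi+O(t^2)$ in $C^{2,\alpha}$ and $u^t\to u$ in $C^\infty$ as $t\to0$.
\end{lem}

\begin{proof}
Let $G$ be the right inverse \eqref{rinv} of $J_u$ and consider the equation $\mathcal P_u(t\xi+G\psi)=0$. At $(t,\psi)=(0,0)$ the derivative in $\psi$ is the identity and the derivative in $t$ is zero. The implicit function theorem gives a solution $\psi_t=O(t^2)$, and we put $w_t=t\xi+G\psi_t$. The boundary values of $w_t$ lie in a fixed finite-dimensional space of smooth sections, so they tend to zero in $C^\infty$. Hence $u^t$ is smooth, $u^t(\del M)\subset U$, and $u^t\to u$ in $C^\infty$ by Lemma \ref{cpt}.
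\end{proof}

\section{Reduction to a common source}

The conformal class of a surface is determined by the Cauchy data of harmonic functions \cite{LU}. We cannot quote this directly, since we do not yet know that small elements of $\cS_1$ correspond to small elements of $\cS_2$. Instead we use Hopf differentials to recover the algebra of holomorphic functions, and then follow Belishev \cite{Be}.

\begin{prop}\label{source}
If $\cC_1=\cC_2$, then there is a biholomorphism $\Phi:M_1\to M_2$, smooth up to the boundary, with $\Phi|_\Gamma=\Id$.
\end{prop}

\begin{proof}
Let $\cA_j$ be the algebra of holomorphic functions on $M_j$ which are smooth up to the boundary. By \eqref{holo}, the quadratic differential $h_j(u_z,u_z)\,\dd z^2$ is holomorphic for $u\in\cS_j$, where $h_j$ is extended complex bilinearly. Its trace, by which we mean its value on $(\tau,\tau)$, is
\[
\tfrac14h_j(\del_\tau u+\ii\del_\nu u,\del_\tau u+\ii\del_\nu u).
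\]
This depends only on the Cauchy data.

Let $f\in\cA_1$ and let $\gamma$ be a unit speed geodesic with $\gamma(0)\in U$. For small $\varepsilon$ the map $\gamma(2\varepsilon\,\mathrm{Re}f)$ belongs to $\cS_1$, and its quadratic differential is $\varepsilon^2(\dd f)^2$. So $(\del_\tau f)^2$ is the trace of a holomorphic quadratic differential on $M_2$. Polarizing with $f$ and $f^{k+1}$, we find for each $k\geq0$ such a differential $q_k$ with trace $f^k(\del_\tau f)^2$.

Suppose that $\dd f$ has no zeros on $\Gamma$. Then $\tilde f=q_1/q_0$ is meromorphic on $M_2$, smooth near $\Gamma$ and equal to $f$ on $\Gamma$. Comparing traces gives $q_0\tilde f^k=q_k$ for every $k$. Hence $\tilde f$ has no poles, and $\tilde f\in\cA_2$. There is an $f_0\in\cA_1$ without critical points, by \cite{GN} applied to a slightly larger surface. Any $f$ is the difference of $f+cf_0$ and $cf_0$ with $c$ large, so the restriction on $\dd f$ can be removed.

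By symmetry, $f\mapsto\tilde f$ is an isomorphism $\cA_1\to\cA_2$. It preserves the supremum norm by the maximum principle. The characters of $\cA_j$ which are continuous in this norm are exactly the evaluations at points of $M_j$, and $\cA_j$ separates points \cite{Are,Bi}. We obtain a homeomorphism $\Phi:M_1\to M_2$ with $\tilde f\circ\Phi=f$ and $\Phi|_\Gamma=\Id$. If $\tilde f$ has no critical points, then locally $\Phi=\tilde f^{-1}\circ f$. So $\Phi$ is holomorphic and smooth up to the boundary, and the same holds for $\Phi^{-1}$.
\end{proof}

The map $\Phi$ preserves $\tau$, $\nu$ and the equation. From now on we therefore assume that $M_1=M_2=M$ and $\cC_1=\cC_2$.

\section{Linearization of the Cauchy data}\label{s:lin}

By unique continuation, each $u\in\cS_1$ has the same Cauchy data as exactly one element $Tu\in\cS_2$. No continuity of the bijection $T$ is known at this point. Along $\del M$ the bundles $u^*TN_1$ and $(Tu)^*TN_2$ coincide, both being pulled back from $TU$. We denote their connections \eqref{conn} by $D^1$ and $D^2$.

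\begin{prop}\label{gauge}
Let $u\in\cS_1$ and $\tilde u=Tu$. There is a smooth bundle isometry $F:u^*TN_1\to\tilde u^*TN_2$ such that
\begin{equation}\label{F}
F|_{\del M}=\Id,\qquad FD^1=D^2F,\qquad FJ_u=J_{\tilde u}F,\qquad F\,\dd u=\dd\tilde u.
\end{equation}
\end{prop}

Give $\cS_j$ the $C^\infty$ topology, and call $u\in\cS_1$ \emph{regular} if the function $u'\mapsto\sup_M|\dd(Tu')|$ is bounded near $u$. We first prove the proposition for regular solutions, and then deduce that every solution is regular.

\begin{lem}\label{baire}
If $u_k\to u$ in $\cS_1$ and $|\dd(Tu_k)|$ is uniformly bounded, then $Tu_k\to Tu$. Moreover, the regular solutions are dense in $\cS_1$.
\end{lem}

\begin{proof}
By Lemma \ref{cpt}, every subsequence of $Tu_k$ has a convergent subsequence. Its limit has the Cauchy data of $u$, so it equals $Tu$. This proves the first claim.

It follows that the sets $\{u;\ \sup_M|\dd(Tu)|\leq m\}$, $m=1,2,\dots$, are closed, and they cover $\cS_1$. The space $\cS_1$ is an open subset of a closed subset of the completely metrizable space $C^\infty(M,N_1)$. By Baire's theorem the interiors of these sets have dense union.
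\end{proof}

\begin{lem}\label{regular}
Proposition \ref{gauge} holds if $u$ is regular.
\end{lem}

\begin{proof}
Let $\xi$ be a smooth solution of $J_u\xi=0$ and take $u^t=\exp_uw_t$ from Lemma \ref{integ}. By regularity and Lemma \ref{baire} we can write $Tu^t=\exp_{\tilde u}\tilde w_t$, where $\tilde w_t\to0$ in $C^\infty$. For small $t$, the Cauchy data of $w_t$ are computed from those of $u$ and $u^t$ using only $h$ and $H$ on $U$. Hence
\[
(\tilde w_t,D^2_\nu\tilde w_t)=(w_t,D^1_\nu w_t)\quad\text{on }\del M.
\]
Since $\mathcal P_{\tilde u}(\tilde w_t)=0$, the estimates \eqref{schauder} and \eqref{taylor} give
\[
\|\tilde w_t\|_{C^{2,\alpha}}\leq C\|\tilde w_t\|_{C^{2,\alpha}}^2+C|t|.
\]
As $\tilde w_t\to0$, the quadratic term can be absorbed. So $\tilde w_t/t$ is bounded in $C^{2,\alpha}$, and a subsequence converges in $C^2$ to a solution of $J_{\tilde u}\eta=0$ with the same Cauchy data as $\xi$.

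Next we complexify the two bundles and identify them over $M$. Both have unitary trivializations, in which the identification over the boundary is a map $\del M\to\mathrm U(n)$. This map extends to $M$ if the total winding number of its determinant is zero. Up to sign, that number is the Chern number of the bundle on the double of $M$ obtained by gluing the two bundles. The glued bundle is the complexification of a real bundle, so its Chern number vanishes.

Lemma \ref{incl} and Theorem \ref{agtu} now apply and give a unitary $F$ with the first three properties in \eqref{F}. Being parallel, $F$ is smooth. It is real, because it is real on $\del M$ and both connections are real.

Finally, consider the $(1,0)$-form $\omega=(Fu_z-\tilde u_z)\,\dd z$. By \eqref{holo} and $FD^1=D^2F$, its coefficient is annihilated by $D^2_{\bar z}$. It vanishes on $\del M$, where $\dd u=\dd\tilde u$. So the coefficient has zero Cauchy data and is annihilated by $D^2_zD^2_{\bar z}$. Unique continuation gives $\omega=0$, that is, $F\,\dd u=\dd\tilde u$.
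\end{proof}

\begin{proof}[Proof of Proposition \ref{gauge}]
Let $u\in\cS_1$ and choose regular $u_k\to u$. By Lemma \ref{regular} we have $|\dd(Tu_k)|=|\dd u_k|$, which is uniformly bounded. Lemma \ref{baire} gives $Tu_k\to Tu$, and so $|\dd(Tu)|=|\dd u|$. Since this holds for every $u\in\cS_1$, every solution is regular, and Lemma \ref{regular} applies.
\end{proof}

\section{Reduction to geodesics}\label{s:geo}

Let $SU$ be the unit tangent bundle of $U$. For $v\in SU$ with base point $p$, let $\gamma_j:\R\to N_j$ be the geodesic with initial vector $v$, and let $P_j(t):T_pU\to T_{\gamma_j(t)}N_j$ be parallel transport along it. Define endomorphisms of $T_pU$ by
\[
K_j(v,t)=P_j^{-1}R_j(P_j\,\cdot\,,\dot\gamma_j)\dot\gamma_j,\qquad
A_j(v,t)=P_j^{-1}Z_j(\dot\gamma_j,P_j\,\cdot\,),
\]
where the right sides are evaluated at $t$. We omit $v$ when it is fixed.

\subsection{Collapsed solutions}

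If $\phi$ is a real harmonic function, then $\gamma_j\circ\phi$ solves \eqref{eq}, since both sides vanish. In the trivialization $P_j(\phi)$, formulas \eqref{conn} and \eqref{jac} become
\begin{gather}
D^j_x=\del_x+\phi_yA_j(\phi),\qquad D^j_y=\del_y-\phi_xA_j(\phi),\label{conn2}\\
-\rho J=\del_x^2+\del_y^2+2A_j(\phi)(\phi_y\del_x-\phi_x\del_y)+(\phi_x^2+\phi_y^2)K_j(\phi).\label{jac2}
\end{gather}
Note that in the direction of the gradient of $\phi$, the connection \eqref{conn2} is the ordinary derivative.

\begin{lem}\label{return}
Let $v\in SU$ and $\ell>0$. Suppose that either
\begin{enumerate}
\item[(a)] $\del M$ is disconnected and $\gamma_1(\ell)\in U$, or
\item[(b)] $M$ has positive genus and $\gamma_1$ is $\ell$-periodic.
\end{enumerate}
Then $\gamma_1(\ell)=\gamma_2(\ell)$ and $P_1(\ell)=P_2(\ell)$. Moreover $K_1=K_2$ and $A_1=A_2$, on $[0,\ell]$ in case (a) and on $\R$ in case (b). The same holds with the indices exchanged.
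\end{lem}

\begin{proof}
In case (a), put $\hat M=M$. Let $\phi$ be the harmonic function equal to $0$ on one boundary component and to $\ell$ on the others.

In case (b), let $\hat M$ be the universal cover of $M$. Take a smooth map $M\to\R/\ell\Z$ which winds once across a collar of a non-separating simple closed curve and is zero elsewhere. Make it harmonic by adding a real function that vanishes on $\del M$, and let $\phi:\hat M\to\R$ be a lift. On each boundary component, $\phi$ is a constant in $\ell\Z$. Deck transformations add multiples of $\ell$ to $\phi$, and all multiples occur.

In both cases $\gamma_1\circ\phi$ defines an element $u\in\cS_1$. On a boundary component where $\phi=0$, the lift of $Tu$ to $\hat M$ has the same Cauchy data as $\gamma_2\circ\phi$. Hence these two maps are equal. With $F$ from Proposition \ref{gauge}, put
\[
\hat F=P_2(\phi)^{-1}FP_1(\phi).
\]
Then $\hat F=\Id$ at boundary points where $\phi=0$, and by \eqref{conn2} $\hat F$ is constant along the gradient lines of $\phi$.

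The gradient of $\phi$ is a divergence-free vector field on $M$, normal to $\del M$. It is not identically zero on $\del M$, by unique continuation, and its total flux is zero. So it points strictly inward on some boundary arc. We may regard this arc as lying in $\del\hat M\cap\{\phi=0\}$. If no trajectory from the arc returned to the boundary, the area swept out in $M$ would grow linearly in time, which is impossible. So one trajectory returns. It does so transversally, since the field is normal to the boundary and does not vanish along the trajectory. The nearby trajectories therefore return to the same boundary component, on which $\phi=\ell'$ for a positive multiple $\ell'$ of $\ell$.

These trajectories fill an open set on which $\hat F=\Id$, $\dd\phi\neq0$, and $\phi$ takes all values in $(0,\ell')$. On this set the two operators \eqref{jac2} agree, so $A_1=A_2$ and $K_1=K_2$ on $[0,\ell']$. At an exit point we have $u=Tu$, $F=\Id$ and $\hat F=\Id$, which gives
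\begin{equation}\label{exit}
\gamma_1(\ell')=\gamma_2(\ell'),\qquad P_1(\ell')=P_2(\ell').
\end{equation}
In case (a) we have $\ell'=\ell$ and the proof is complete.

In case (b), \eqref{exit} shows that $\gamma_2$ is also $\ell'$-periodic. Thus
\[
A_j(t+\ell')=P_j(\ell')^{-1}A_j(t)P_j(\ell'),
\]
and likewise for $K_j$. So $A_1=A_2$ and $K_1=K_2$ on $\R$. The connections \eqref{conn2} then agree on all of $\hat M$, and the parallel section $\hat F$ equals $\Id$ everywhere. Evaluating at a boundary point where $\phi=\ell$ gives \eqref{exit} with $\ell$ in place of $\ell'$.
\end{proof}

\subsection{A common covering space}

Consider the space of germs of local isometries from $N_1$ to $N_2$, with the sheaf topology. A local isometry on a connected open set is determined by its value and differential at one point, so this space is Hausdorff. Let $\pi_1$ and $\pi_2$ assign to a germ its source and its target point. They are local homeomorphisms, and both are local isometries for the metric $\pi_1^*h_1$. The germs of the identity at points of $U$ form an open copy $U_0$ of $U$. Let $X$ be the connected component containing $U_0$.

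\begin{prop}\label{cover}
Suppose that
\begin{equation}\label{KA}
K_1(v,t)=K_2(v,t),\quad A_1(v,t)=A_2(v,t)\qquad\text{for all }v\in SU,\ t\geq0.
\end{equation}
Then $X$ is complete, the maps $\pi_j:X\to N_j$ are Riemannian coverings, and $\pi_1^*H_1=\pi_2^*H_2$. If $\sigma_v$ is the geodesic of $X$ with initial vector $v\in SU_0\simeq SU$, then for $t\geq0$ the germ $\sigma_v(t)$ sends $\gamma_1(t)$ to $\gamma_2(t)$ with differential $P_2(t)P_1(t)^{-1}$.
\end{prop}

\begin{proof}
The first step is Cartan's local argument. Let $v\in SU$ have base point $p$, and let $Y$ solve $Y''+K_1(v,t)Y=0$ with $Y(0)=0$, $Y'(0)=\Id$. By \eqref{KA} and the Jacobi equation for geodesics,
\[
\dd(\exp^j_p)_{tv}=t^{-1}P_j(t)Y(t),\qquad j=1,2,\quad t>0.
\]
Suppose that $t_0>0$ and that $\gamma_1(t_0)$ is not conjugate to $p$ along $\gamma_1$. Inverting $\exp^1_p$ near $t_0v$, we obtain a map $\exp^2_p\circ(\exp^1_p)^{-1}$ near $\gamma_1(t_0)$. At every point its differential is $P_2P_1^{-1}$, taken along the corresponding geodesics from $p$. It is therefore an isometry. For $t$ near $t_0$ it sends $\gamma_1(t)$ to $\gamma_2(t)$ with differential $P_2(t)P_1(t)^{-1}$.

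If $\gamma_1(t_0)$ is conjugate to $p$, we replace $p$ by $\gamma_1(s)\in U$ for a small $s>0$. This point is not conjugate to $\gamma_1(t_0)$, since conjugate points are isolated. As $P_1(s)=P_2(s)$, the maps $P_2(t)P_1(t)^{-1}$ are unchanged. Near $t_0=0$ we use the identity.

Thus the germs described in the statement exist for all $t\geq0$ and form a continuous curve. This curve lifts $\gamma_1$, so it is the geodesic $\sigma_v$. In particular the exponential map of $X$ at a point of $U_0$ is defined on the whole tangent space. By the Hopf--Rinow theorem $X$ is complete, and hence the local isometries $\pi_j$ are coverings.

Let $\beta=\pi_1^*H_1-\pi_2^*H_2$. The equality $A_1=A_2$ says that $\beta(\dot\sigma_v(t),\cdot,\cdot)=0$ for $t\geq0$. Given $x\in X$, it follows that $\beta(w,\cdot,\cdot)=0$ for every $w\in T_xX$ with $\exp_xw\in U_0$. These vectors form a non-empty open set, so $\beta=0$.
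\end{proof}

\subsection{Determination of the target}

\begin{proof}[Proof of Theorem \ref{main1}]
We first verify \eqref{KA}. Let $\varphi$ be the time-one map of the geodesic flow of $N_1$, and put
\[
E=\{v\in SU;\ \varphi^k(v)\notin SU\text{ for all }k\geq1\}.
\]
The sets $\varphi^k(E)$, $k\geq1$, are disjoint, have equal Liouville measure, and lie over $N_1\setminus U$. Since that set has finite volume, $E$ has measure zero. A vector of $SU$ outside the null set $\bigcup_{k\geq0}\varphi^{-k}(E)$ returns to $SU$ at arbitrarily large times. For such vectors Lemma \ref{return}(a) gives \eqref{KA}, and by continuity \eqref{KA} holds for all $v\in SU$.

So Proposition \ref{cover} applies. Suppose that $x\in X$ and that $\pi_j(x)\in U$ for $j=1$ or $j=2$. By completeness, $x=\sigma_v(\ell)$ for some $v\in SU$ and $\ell>0$. Lemma \ref{return}(a) shows that $x$ has the same value and differential as the identity germ at $\pi_j(x)$. Hence $x\in U_0$.

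Thus $\pi_1^{-1}(U)=\pi_2^{-1}(U)=U_0$, and both coverings have one sheet. The isometry $\Psi=\pi_2\circ\pi_1^{-1}$ is the identity on $U$ and satisfies $\Psi^*H_2=H_1$. Together with Proposition \ref{source} this proves the theorem, and Corollary \ref{cor} follows.
\end{proof}

\section{Uniqueness for negatively curved targets}\label{s:neg}

When $\del M$ is connected, Lemma \ref{return} only gives access to closed geodesics. In negative curvature there are enough of them.

\begin{proof}[Proof of Theorem \ref{main2}]
By Theorem \ref{main1} we may assume that $\del M$ is connected, so that $M$ has positive genus. Periodic vectors of the geodesic flow are dense in the unit tangent bundle of $N_1$ \cite{An}. Lemma \ref{return}(b) and continuity give \eqref{KA}, so Proposition \ref{cover} applies. It remains to show that $\pi_1$ and $\pi_2$ have one sheet.

Let $\hat X$ be the universal cover of $X$ and let $\hat U$ be the preimage of $U_0$. Let $G_0\subset G_1$ be the deck groups of $\hat X$ over $X$ and over $N_1$. Every $a\in G_1\setminus\{1\}$ translates a unique geodesic, its axis. We denote the attracting and repelling endpoints of the axis on the sphere at infinity by $a^+$ and $a^-$.

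We claim that $a\in G_0$ whenever its axis meets $\hat U$. Start the axis at a point $\hat x\in\hat U$ and let $\ell$ be the translation length. The axis projects to a geodesic $\sigma_v$ for which $\gamma_1$ is $\ell$-periodic. Lemma \ref{return}(b) gives $\sigma_v(\ell)=\sigma_v(0)$. So some element of $G_0$ maps $\hat x$ to $a\hat x$. Since $G_1$ acts freely, that element is $a$, which proves the claim.

By the density of periodic vectors we can fix an $a$ whose axis meets $\hat U$. Let $b\in G_1$ be arbitrary. Then $b(a^+)\neq a^-$. Otherwise the axes of $a$ and $bab^{-1}$ would share an endpoint, and would coincide by discreteness. Then $b$ would reverse this axis and have a fixed point.

Put $c_k=a^kba^k$, and let $O^\pm$ be sufficiently small balls about $a^\pm$ in the sphere at infinity. As $k\to\infty$, the maps $a^{\pm k}$ converge to the constant $a^\pm$ locally uniformly away from $a^\mp$. Hence for large $k$,
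\[
c_k\big(\overline{O^+}\big)\subset O^+,\qquad c_k^{-1}\big(\overline{O^-}\big)\subset O^-.
\]
It follows that $c_k\neq1$ and $c_k^\pm\to a^\pm$. Geodesics in $\hat X$ depend continuously on their endpoints, so the axis of $c_k$ meets $\hat U$ for large $k$. By the claim, $a$ and $c_k$ lie in $G_0$, and hence so does $b$.

Thus $G_0=G_1$ and $\pi_1$ is an isometry. In particular $N_2=\pi_2(X)$ is closed and negatively curved. The same argument with the indices exchanged shows that $\pi_2$ is an isometry, and $\Psi=\pi_2\circ\pi_1^{-1}$ has the required properties.
\end{proof}

\end{document}
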